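\documentclass[prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Narrowing the Neutrino-Portal Window at the Forward Physics Facility with Weak Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A GeV-scale scalar coupled to neutrinos is a dark matter portal and a target for the Forward Physics Facility (FPF). We show that existing weak-decay data already exclude much of this target. For an ultraviolet completion made of any number of scalar singlets, doublets and triplets, with arbitrary masses and mixings, we find that the one-loop depletion of the muon charged current is a sum of squares. Heavy scalars therefore cannot cancel the effect of the light one. First-row CKM unitarity and pion and kaon universality then give $|\lambda_{\mu\mu}|,|\lambda_{\mu\tau}|<0.12$--$0.18$ at 95\% CL for mediator masses of $0.4$--$20$ GeV and one TeV-scale triplet. This is nearly twice as strong as the recent electroweak precision limit, and it holds for any scalar potential. We also obtain the mono-neutrino cross section in closed form and use it to bound the signal in any FPF detector. At most about twenty events per ten tons remain allowed. The region accessible to the proposed tau-appearance search is excluded, while the muon search retains a window at low mass.
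\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Neutrinos from the LHC are now being detected~\cite{FASER}, and the proposed Forward Physics Facility (FPF) would record them by the hundreds of thousands at TeV energies~\cite{FPF}. One use of such a sample is to look for forces that act on neutrinos alone. These are hard to constrain, and they can set the abundance of thermal or sterile-neutrino dark matter (DM)~\cite{KZ,dGSTZ}.

If the force carrier is a scalar $\phi$, a neutrino can radiate it during charged-current (CC) scattering. This produces a wrong-sign lepton~\cite{BKP} and missing transverse momentum~\cite{BdGKZ,KZ}. Kelly, Kling, Tuckler and Zhang~\cite{KKTZ} showed that this ``mono-neutrino'' signal would let the FPF reach couplings $\lambda$ of order $0.1$, and improve on the limits then known for masses between $0.3$ and $20$ GeV. Bai, Liao and Liu~\cite{BLL} later projected $\lambda_{\mu\mu}\simeq0.08$--$0.1$ for $m_\phi\lesssim1$ GeV at FASER$\nu$2.

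The same scalar also weakens the $W$ coupling of the neutrino at one loop~\cite{Zhang,FKZ}. The leading limit to date in this mass range is due to Foroughi-Abari, Mupo, Vatsyayan and Zhang~\cite{FMVZ}, who included the resulting shift of the Fermi constant in an electroweak fit. Their $2\sigma$ criterion $|\Delta r|<0.0012$ corresponds to $|\lambda_{\mu\mu}|<0.25$ at $m_\phi=1$ GeV, and their full fit is slightly stronger. As they discuss, the limit requires heavy-particle loops to be subdominant.

Low-energy decays offer another test. Pion universality was applied to $\lambda_{ee}$ in Ref.~\cite{dLMNT}. Ref.~\cite{ZZ} studied an $e$--$\mu$ coupling and remarked that the CKM value of the Fermi constant would tighten its bound. It is also known that CKM unitarity strongly disfavors a depleted muon coupling~\cite{CHM,Blennow}, and this was recently used for a different neutrino--DM interaction~\cite{Spikes}. To apply such a one-sided test to $\phi$, one must control the sign and the minimum size of the complete correction, heavy states included.

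In this article, we supply that control for a general scalar completion, Eqs.~\eqref{eq:squares} and \eqref{eq:general}. We derive from it the limits in Table~\ref{tab:limits} and a ceiling on the FPF signal, Eq.~\eqref{eq:ceiling}. All results are analytic or follow by arithmetic from published inputs.

The article proceeds as follows. Section~\ref{sec:model} defines the models and computes the $W$ coupling. Section~\ref{sec:rate} relates it to the event rate in a detector. Sections~\ref{sec:muon} and \ref{sec:tau} treat the couplings $\lambda_{\mu\mu}$ and $\lambda_{\mu\tau}$, and Section~\ref{sec:concl} concludes.

\section{Neutrino Self-interaction and the Charged Current}\label{sec:model}

We use the benchmark interaction of Ref.~\cite{KKTZ},
\begin{equation}\label{eq:L}
\mathcal L\supset\tfrac12\lambda_{\alpha\beta}\,\nu_\alpha\nu_\beta\,\phi+{\rm h.c.},
\end{equation}
where $\phi$ carries lepton number $-2$ and has no vacuum expectation value. Only the $\mu$ and $\tau$ flavors have new couplings. The quantity of interest is
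\begin{equation}
\eps\equiv1-\left|g_W/g_W^0\right|^2 ,
\end{equation}
where $g_W$ is the $W\mu\nu$ coupling at zero momentum transfer and $g_W^0$ is the universal coupling of the electron and the quarks.

\subsection{Scalar Completions}

Equation~\eqref{eq:L} descends from the operator $(LH)^2\phi$. If only scalars are exchanged, the flavor-symmetric lepton pair must couple to a triplet. Any other internal line of a tree diagram attaches to $HH$ or to $H\phi$, and is therefore a triplet or a doublet.

We accordingly allow any number of singlets, doublets and triplets with lepton number $-2$. After electroweak symmetry breaking they have a Hermitian mass matrix $\mathcal M^2>0$. We assume only that it conserves electric charge. The mediator $\phi$ is one of its neutral eigenstates. The lepton doublets couple to these scalars through the triplets $\Delta_i$,
\begin{equation}\label{eq:yuk}
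\begin{split}
\mathcal L\supset\sum_i y^i_{\alpha\beta}\Big[&\tfrac12\nu_\alpha\nu_\beta\Delta_i^0+\tfrac1{\sqrt2}\nu_\alpha\ell_\beta\Delta_i^+\\
&+\tfrac12\ell_\alpha\ell_\beta\Delta_i^{++}\Big]+{\rm h.c.},
\end{split}
\end{equation}
with $y^i$ symmetric. The model of Refs.~\cite{FKZ,FMVZ} is the case of one singlet and one triplet.

Let $Y$ map a lepton to the antilepton--scalar pair into which it dissociates. Denote by $\ket{\beta,q}$ the scalar state of charge $-q$ whose component along the $i$th triplet is $y^i_{\mu\beta}$. Then
\begin{equation}\label{eq:Y}
\begin{split}
Y\ket{\nu_\mu}&=\sum_\beta\Big[\ket{\bar\nu_\beta}\ket{\beta,0}+\tfrac1{\sqrt2}\ket{\bar\ell_\beta}\ket{\beta,1}\Big],\\
Y\ket{\mu}&=\sum_\beta\Big[\tfrac1{\sqrt2}\ket{\bar\nu_\beta}\ket{\beta,1}+\ket{\bar\ell_\beta}\ket{\beta,2}\Big],
\end{split}
\end{equation}
and $\lambda_{\mu\beta}=\langle\phi|\beta,0\rangle$.

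On antileptons the isospin raising operator acts as $T_F^+\ket{\bar\nu}=-\ket{\bar\ell}$ and $T_F^+\ket{\bar\ell}=0$. On scalars we write it as $T_S^+=\sqrt2A$. For $q=1,2$,
\begin{equation}\label{eq:A}
A\ket{\beta,q}=\ket{\beta,q-1},\qquad \|A\|\le1 .
\end{equation}
The norm bound holds because the squared matrix elements of $T^+$, namely $j(j+1)-m(m+1)$, never exceed 2 for isospin $j\le1$. Gauge invariance is the identity $(T_F^++T_S^+)Y\ket\mu=Y\ket{\nu_\mu}$, which follows directly from Eq.~\eqref{eq:Y}.

\subsection{One-Loop Sum Rule}

At zero momentum transfer the $W$ acts as a constant background $a$ multiplying $T=T^++T^-$. We neglect lepton masses. The Euclidean kinetic operator of the leptons is $\bar\sigma\cdot(p+aT)+\Sigma$, with
\begin{equation}
\begin{split}
\Sigma=\int\!\frac{d^dk}{(2\pi)^d}\,Y^\dagger\,&\frac{\bar\sigma\cdot(-k+aT_F)}{(-k+aT_F)^2}\\
&\times\frac1{(k+p+aT_S)^2+\mathcal M^2}\,Y .
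\end{split}
\end{equation}
The generator $T_F$ commutes with $T_S$ and $\mathcal M^2$, so we may shift $k\to k+aT_F$ in each of its eigenspaces. The background then appears only in the combination $p+a(T_F+T_S)$. Expanding to first order in this combination and averaging over the direction of $k$ gives
\begin{equation}\label{eq:Sigma}
\Sigma=\frac1{32\pi^2}\int_0^\infty\! t\,dt\;Y^\dagger R\;\bar\sigma\cdot\big[p+a(T_F+T_S)\big]R\,Y,
\end{equation}
where $t=k^2$ and $R=(t+\mathcal M^2)^{-1}$. We have set $d=4$ because the combination needed below converges.

The $p$ term renormalizes the two lepton fields, and the $a$ term corrects the vertex. Normalizing the fields canonically, and writing $\psi_\nu=RY\ket{\nu_\mu}$ and $\psi_\mu=RY\ket\mu$, we obtain
\begin{equation}\label{eq:epsint}
\begin{split}
\eps&=\frac1{32\pi^2}\int_0^\infty t\,dt\;Q(t),\\
Q&=\|\psi_\nu\|^2+\|\psi_\mu\|^2-2\,{\rm Re}\langle\psi_\nu|T_F^++T_S^+|\psi_\mu\rangle .
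\end{split}
\end{equation}
Induced flavor-changing vertices affect rates only at the next order.

Now define $u_q=R\ket{\beta,q}$, with a sum over $\beta$ understood. Equation~\eqref{eq:Y} gives
\begin{align}
\|\psi_\nu\|^2&=\|u_0\|^2+\tfrac12\|u_1\|^2,\nonumber\\
\|\psi_\mu\|^2&=\tfrac12\|u_1\|^2+\|u_2\|^2,\nonumber\\
\langle\psi_\nu|T_F^+|\psi_\mu\rangle&=-\tfrac12\|u_1\|^2,\nonumber\\
\langle\psi_\nu|T_S^+|\psi_\mu\rangle&=\langle u_0|Au_1\rangle+\langle u_1|Au_2\rangle .
\end{align}
Inserting these and completing two squares, we arrive at
\begin{equation}\label{eq:squares}
\begin{split}
Q={}&\|u_0-Au_1\|^2+\|u_1-Au_2\|^2\\
&+\sum_{q=1,2}\big\|(1-A^\dagger A)^{1/2}u_q\big\|^2 .
\end{split}
\end{equation}
The square root exists because $\|A\|\le1$. Hence $\eps\ge0$ for every spectrum and every mixing pattern. At large $t$, $u_q=\ket{\beta,q}/t+\mathcal O(t^{-2})$, and the leading term drops out of each square. Thus $Q=\mathcal O(t^{-4})$ and the integral converges.

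Equation~\eqref{eq:squares} is of second order in isospin breaking, as in the Ademollo--Gatto theorem and its sum-rule form~\cite{AG}. That argument alone does not fix the sign, since intermediate states of different charge enter with opposite signs. Here the sign is fixed by Eq.~\eqref{eq:A}.

\subsection{Lower Bounds on the Depletion}

Consider first one triplet and any number of singlets. The charged states have masses $M$ and $M_{++}$, and the neutral eigenstates have masses $m_a$ and couplings $\lambda^a_{\mu\beta}$. The second line of Eq.~\eqref{eq:squares} vanishes, and $Au_1=\ket{\beta,0}/(t+M^2)$. With
\begin{equation}
\begin{split}
f(m,M)&\equiv\int_0^\infty t\,dt\left[\frac1{t+m^2}-\frac1{t+M^2}\right]^2\\
&=\frac{M^2+m^2}{M^2-m^2}\ln\frac{M^2}{m^2}-2,
\end{split}
\end{equation}
the complete one-loop result is
\begin{equation}
\eps=\sum_\beta\frac{\sum_a|\lambda^a_{\mu\beta}|^2f(m_a,M)+|y_{\mu\beta}|^2f(M,M_{++})}{32\pi^2}.
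\end{equation}
Keeping only $\phi$ and one flavor, with $\lambda\equiv|\lambda_{\mu\beta}|$, we find
\begin{equation}\label{eq:one}
\eps\ge\frac{\lambda^2}{32\pi^2}\,f(m_\phi,M).
\end{equation}
For $m_\phi\ll M$, $f\to\ln(M^2/m_\phi^2)-2$. This reproduces Eq.~(3.14) of Ref.~\cite{FKZ}, which was derived for a degenerate triplet and small mixing. We see that it is in fact a lower bound, for any mixing angle and any mass splitting.

In the general case, let $M$ be the mass of the lightest singly charged scalar. Define $y^2=\sum_i|y^i_{\mu\beta}|^2$ and $\Lambda^2=M^2\lambda/y$. Then $\|Au_1\|\le y/(t+M^2)\le\lambda/\Lambda^2$. Projecting the first square of Eq.~\eqref{eq:squares} on $\phi$ gives
\begin{equation}
\|u_0-Au_1\|\ge\lambda\left[\frac1{t+m_\phi^2}-\frac1{\Lambda^2}\right].
\end{equation}
We integrate over the range where the bracket is positive. For $\rho=m_\phi^2/\Lambda^2<1$, with $x=(t+m_\phi^2)/\Lambda^2$,
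\begin{equation}
\begin{split}
\frac{32\pi^2\eps}{\lambda^2}&\ge\int_\rho^1dx\,\frac{(x-\rho)(1-x)^2}{x^2}\\
&=(1+2\rho)\ln\frac1\rho-\frac52+2\rho+\frac{\rho^2}2 .
\end{split}
\end{equation}
Dropping the positive terms proportional to $\rho$ and $\rho^2$,
\begin{equation}\label{eq:general}
\eps\ge\frac{\lambda^2}{32\pi^2}\left[\ln\frac{M^2}{m_\phi^2}-\ln\frac y\lambda-\frac52\right].
\end{equation}
For $\rho\ge1$ this holds trivially. The bound covers every completion defined above, however its parameters are tuned.

\subsection{Fermion Completions}

Alternatively, $\phi$ may be a pure singlet, with $\lambda$ generated by mixing with heavy singlet and doublet fermions. Such mixing depletes the charged current at tree level, as is well known for singlets~\cite{LSW}.

Let $n$ be the unit vector of the light neutrino that accompanies the muon. Let $P$ project on states with $T_3=+\frac12$, and let $\mathcal Y$ be the symmetric Yukawa matrix of $\phi$. The vector $T^+\ket\mu$ has $T_3=+\frac12$ and norm at most one. Therefore $|g_W/g_W^0|\le\|Pn\|$, so that $\|n-Pn\|^2\le\eps$. A singlet cannot couple to two $T_3=+\frac12$ fields, which implies $\lambda_{\mu\mu}=(n+Pn)^T\mathcal Y(n-Pn)$. At tree level we conclude that
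\begin{equation}\label{eq:ferm}
|\lambda_{\mu\mu}|\le2\|\mathcal Y\|\sqrt\eps .
\end{equation}

\section{Detector and Signal Rate}\label{sec:rate}

The analytic rates in Refs.~\cite{KKTZ,BLL} use a collinear approximation, which fails as $m_\phi^2$ approaches the partonic $s$. We instead need the full cross section for a neutrino of momentum $k$ on a parton of momentum $p$, producing $\phi$, a charged lepton of momentum $l$ and a parton of momentum $p'$. We take the fermions to be massless and the $W$ exchange to be a contact interaction. The $W$ is spacelike, so its propagator can only lower the rate.

Let $q=k-p_\phi$ be the momentum of the virtual antineutrino, and define
\begin{equation}
r=\frac{m_\phi^2}s,\qquad z=\frac{2q\cdot p}s,\qquad\omega=-\frac{q^2}s .
\end{equation}
The phase space of $\phi$ is $s\,dz\,d\omega/16\pi^2$, over the region $zr/(1-z)\le\omega\le z$ with $0\le z\le1-r$.

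In the squared Standard Model (SM) amplitude for an incident antineutrino, emission of $\phi$ replaces the incident momentum by $\lambda^2K/q^4$, where $K=2(k\cdot q)q-q^2k$. With $W=q+p$ we have
\begin{equation}\label{eq:kin}
\begin{aligned}
2K\cdot p&=s^2[(1-z)\omega-zr],&W^2&=s(z-\omega),\\
2K\cdot q&=s^2\omega(\omega+r),&2p\cdot W&=sz .
\end{aligned}
\end{equation}

There are two helicity structures:
\begin{itemize}
\item $(K\cdot p)(l\cdot p')$ applies to $\nu\bar d$ and $\bar\nu d$ collisions. The underlying SM cross section is $\sigma_1=G_F^2s/\pi$.
\item $(K\cdot p')(l\cdot p)$ applies to $\nu u$ and $\bar\nu\bar u$ collisions, with $\sigma_2=\sigma_1/3$.
\end{itemize}
Over two-body phase space, $l^\mu p'^\nu$ averages to $(W^2g^{\mu\nu}+2W^\mu W^\nu)/12$. By Eq.~\eqref{eq:kin}, the two structures then average to $X/4$ and $(X+s^3\omega^2/2)/12$, where $X=(2K\cdot p)W^2$. In the SM, $X$ is replaced by $s^2$. It follows that
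\begin{equation}\label{eq:sigma}
\sigma_j^{\rm signal}=\sigma_j\,\frac{\lambda^2}{96\pi^2}\,h_j(r),
\end{equation}
with
\begin{equation}
\begin{split}
h_1&=6\int dz\,d\omega\,\frac{(z-\omega)[(1-z)\omega-zr]}{\omega^2},\\
h_2&=h_1+3\int dz\,d\omega .
\end{split}
\end{equation}
The $\omega$ integral in $h_1$ yields $z\{(1-z+r)\ln[(1-z)/r]-2(1-z-r)\}$, and the area of the region is $(1-r^2)/2+r\ln r$. Integrating over $z$,
\begin{equation}\label{eq:h}
\begin{split}
h_1&=(1+3r)\ln\frac1r-\frac{17}6+\frac{3r}2+\frac{3r^2}2-\frac{r^3}6,\\
h_2&=\ln\frac1r-\frac43+\frac{3r}2-\frac{r^3}6 .
\end{split}
\end{equation}
Both functions vanish at threshold. As checks, $h_1$ coincides with the function governing $W\to\ell\nu\phi$ in Eq.~(2.25) of Ref.~\cite{FMVZ}, and the coefficient of the logarithm agrees with Ref.~\cite{BLL}. The latter noted a factor of nine difference from the collinear formula printed in Ref.~\cite{KKTZ}.

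To average over fluxes and parton densities, set $c=e^{-4/3}$. By concavity, $\ln(1+r/c)\ge r\ln(1+1/c)\ge3r/2$ for $0\le r\le1$. Therefore
\begin{equation}
h_1\le h_2\le\ln\left(1+cs/m_\phi^2\right).
\end{equation}
The right side is concave in $s$, and it remains a bound below threshold. Jensen's inequality and Eq.~\eqref{eq:one} then limit the number of signal events, before any cuts, to
\begin{equation}\label{eq:ceiling}
N_S\le\frac{\eps\,\tilde N}3\;\frac{\ln\left(1+c\langle s\rangle/m_\phi^2\right)}{f(m_\phi,M)} .
\end{equation}
Here $\tilde N$ is the number of SM CC events, in the same parton approximation, with the $\nu_\mu$ and $\bar\nu_\mu$ fluxes interchanged. The average $\langle s\rangle$ is taken over those events. For a general scalar completion, $f$ is replaced by the bracket of Eq.~\eqref{eq:general}.

Equation~\eqref{eq:ceiling} involves no detector resolution or selection. For illustration we take equal $\nu_\mu$ and $\bar\nu_\mu$ fluxes and $\tilde N=2\times10^5$, appropriate to a 10-ton FLArE detector at $3~{\rm ab}^{-1}$~\cite{FPF}. We also take $\langle s\rangle=400~{\rm GeV}^2$, corresponding to $x=0.25$ and $E_\nu=850$ GeV. These two benchmark inputs affect only the event counts, not the limits on $\lambda$.

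\section{Muon Final-State Analysis}\label{sec:muon}

We now confront $\eps$ with data for $m_\phi>m_K-m_\mu\simeq0.39$ GeV, where $\phi$ cannot be emitted in the decays we use. The rates of $\mu\to e\nu\bar\nu$, $\pi\to\mu\nu$ and $K\to\mu\nu$ are each multiplied by $1-\eps$. Corrections from the momentum transfer are suppressed by $m_K^2/M^2$. There are no new one-loop boxes, because the scalars have no Yukawa couplings to electrons or quarks. Corrections to the $W$ propagator are common to all decays and cancel in ratios. This removes the oblique parameters, through which the scalar potential enters an electroweak fit.

The element $|V_{ud}|^2$ is extracted by dividing a beta-decay rate by the muon decay rate, so it appears larger by a factor $1+\eps$. The same is true of $|V_{us}|^2$ obtained from $K_{e3}$, or from $K_{\mu2}/\pi_{\mu2}$ together with $V_{ud}$. Hence
\begin{equation}
|V_{ud}|^2+|V_{us}|^2+|V_{ub}|^2-1=\eps .
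\end{equation}
The $K_{\mu3}$ input changes the coefficient of $\eps$ by less than $|V_{us}|^2\simeq5\%$, which we neglect. In the notation of Ref.~\cite{Blennow}, $\eps=2\eta_{\mu\mu}$.

The measured first-row sum is $0.9984(7)$~\cite{PDG}. Universality tests give $g_\mu/g_e=1.0010(9)$ from pions and $0.9978(18)$ from kaons~\cite{Bryman}, where $(g_\mu/g_e)^2=1-\eps$. In units of $10^{-4}$, the three determinations of $\eps$ are
\begin{equation}
-16\pm7,\qquad-20\pm18,\qquad44\pm36 .
\end{equation}
Treated as independent, they average to $\hat\eps=-14.6$ with $\sigma=6.4$ in the same units, and $\chi^2=2.8$ for two degrees of freedom.

Equation~\eqref{eq:squares} forbids negative $\eps$. To avoid overstating the effect of a low measurement, we use the CL$_s$ prescription~\cite{Read},
\begin{equation}
\Phi\big[(\hat\eps-\eps)/\sigma\big]=0.05\;\Phi(\hat\eps/\sigma),
\end{equation}
where $\Phi$ is the normal distribution function. Here $\Phi(-2.27)=0.0115$, so the argument on the left is $-3.25$. This gives $\eps<6.3\times10^{-4}$, and Eq.~\eqref{eq:one} yields our main limit,
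\begin{equation}\label{eq:limit}
|\lambda_{\mu\mu}|<\frac{0.446}{\sqrt{f(m_\phi,M)}}\qquad(95\%~{\rm CL}).
\end{equation}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l||c|c|c|c|c}
\hline\hline
$m_\phi$ [GeV] & 0.4 & 1 & 3 & 10 & 20\\ \hline\hline
$|\Delta r|<0.0012$~\cite{FMVZ} & 0.24 & 0.25 & 0.28 & 0.32 & 0.36\\ \hline
\textbf{One triplet} & \textbf{0.12} & \textbf{0.13} & \textbf{0.14} & \textbf{0.17} & \textbf{0.18}\\
\quad with $M=200$ GeV & 0.14 & 0.15 & 0.18 & 0.22 & 0.27\\
\quad with $\hat\eps$ set to zero & 0.17 & 0.18 & 0.20 & 0.23 & 0.26\\
General scalar sector & 0.14 & 0.16 & 0.18 & 0.22 & 0.27\\ \hline
Maximum $N_S$ (10 ton) & 20 & 17 & 11 & 4.2 & 1.7\\
\hline\hline
\end{tabular}
\caption{Upper limits on $|\lambda_{\mu\mu}|$, for $M=1$ TeV unless stated. The first row is the $2\sigma$ criterion of Ref.~\cite{FMVZ}, equivalent to $\eps<2.4\times10^{-3}$. The next four rows are our 95\% CL limits, which also apply to $|\lambda_{\mu\tau}|$. The general limit uses Eq.~\eqref{eq:general} with $y^2\le4\pi$. The last row is Eq.~\eqref{eq:ceiling}, for one triplet and before cuts.}
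\label{tab:limits}
\end{table}

Table~\ref{tab:limits} shows the results. Relative to the $\Delta r$ criterion, the allowed coupling shrinks by a factor of $1.95$ and the allowed signal rate by a factor of $3.8$. The gain over the full fit of Ref.~\cite{FMVZ} is slightly smaller. Even an arbitrarily tuned scalar sector is constrained more tightly than the minimal model was before. For fermion completions, Eq.~\eqref{eq:ferm} gives $|\lambda_{\mu\mu}|<0.05\,\|\mathcal Y\|$.

The improvement does not depend on our choice of statistical method. The condition $\Delta\chi^2\le6.18$ used in Ref.~\cite{FMVZ}, measured from the best physical point, gives $\eps<7.0\times10^{-4}$. The Feldman--Cousins construction~\cite{FC} gives $3.5\times10^{-4}$, or $|\lambda_{\mu\mu}|<0.097$ at 1 GeV.

Part of the gain does come from the $2.3\sigma$ unitarity deficit. If the deficit disappeared while the errors stayed the same, the limit would be $\eps<1.3\times10^{-3}$. As the table shows, this is still stronger than the $\Delta r$ bound. Discarding the CKM input altogether gives $2.7\times10^{-3}$, which is comparable to that bound.

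We can now assess the FPF search. For $m_\phi=1$ GeV and 15\% hadronic energy resolution, the cuts of Ref.~\cite{KKTZ} keep 15\% of the signal and $10^{-5}$ of the background. In a 10-ton detector this leaves at most $2.5$ signal events over 2 background events, so $S/\sqrt B<1.8$. At $m_\phi=20$ GeV, even a fully efficient 10-ton detector with no background expects fewer than two events.

The search is not closed at low mass. With 100 tons, the same cuts allow $S/\sqrt B$ up to $5.6$ at 1 GeV. The FASER$\nu$2 projection of $0.08$~\cite{BLL} also lies below our limit, by a factor of about $1.6$.

\section{Tau Final-State Analysis}\label{sec:tau}

The off-diagonal coupling $\lambda_{\mu\tau}$ was not covered by the fit of Ref.~\cite{FMVZ}, which assumed diagonal couplings. In Eq.~\eqref{eq:squares} it is simply the term $\beta=\tau$. Equation~\eqref{eq:limit} therefore applies unchanged, and for one triplet it bounds $(|\lambda_{\mu\mu}|^2+|\lambda_{\mu\tau}|^2)^{1/2}$. Triplet exchange now contributes to $\tau\to\mu\nu\bar\nu$ at tree level, but no tau decay enters our inputs. For comparison, the current bound from invisible Higgs decays is $|\lambda_{\mu\tau}|\lesssim0.3$~\cite{dLMNT}.

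We compare with the tau-appearance search of Ref.~\cite{KKTZ}, taking one triplet with $M=1$ TeV. That work found the 10-ton reach to be weaker than the $Z$ and Higgs bounds then available, and hence weaker than about $0.3$. The search is background limited, so its reach in $\lambda$ scales as the inverse fourth root of the detector mass. A 100-ton detector can therefore do no better than $0.3\times10^{-1/4}\simeq0.17$. Table~\ref{tab:limits} excludes such couplings for $m_\phi\le10$ GeV.

For $m_\phi$ between 10 and 20 GeV we use Eq.~\eqref{eq:ceiling}, neglecting the tau mass. It allows at most 42 signal events in 100 tons. The SM background is of order $10^4$ tau events~\cite{KKTZ}, at least a quarter of which fall in the central signal region. This gives $S/\sqrt B\lesssim1$.

In this completion, the region accessible to the proposed tau search is thus already excluded from $0.4$ to $20$ GeV. This includes the part of the sterile-neutrino DM target that the search would have tested in this range.

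\section{Discussion \& Conclusions}\label{sec:concl}

The scalar that would produce mono-neutrino events at the FPF also slows muon decay. We have shown that no tuning of a singlet, doublet and triplet scalar sector can undo this effect at one loop. Weak decays then limit $\lambda_{\mu\mu}$ and $\lambda_{\mu\tau}$ to $0.12$--$0.18$ over $0.4$--$20$ GeV for one TeV-scale triplet. To our knowledge these are the strongest present limits in this range. They do not depend on how $\phi$ decays, so they apply equally to the freeze-out and freeze-in DM scenarios of Ref.~\cite{KKTZ}.

Our bounds hold at one loop for scalar completions and at tree level for fermion completions. We have not treated flavor-antisymmetric lepton couplings, scalars with isospin above one, triplet fermions, or unrelated physics that contributes to the unitarity sum. Any of these might offset $\eps$, and a direct search is free of this ambiguity. An FPF signal well above Eq.~\eqref{eq:ceiling} would point to such additional structure.

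Within the models considered, the remaining opportunity for the FPF is a muon search at low mass with a large or very clean detector. Weak decays can also reach this region. PIONEER aims to measure the pion universality ratio to $10^{-4}$~\cite{PIONEER}. A SM result would give $\eps<2\times10^{-4}$ and hence $|\lambda_{\mu\mu}|<0.07$ at 1 GeV, with no reliance on CKM unitarity.

\end{document}
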